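\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\ord}{ord}
\newcommand{\zig}{\addtocounter{Lem}{1}\tag{\theLem}}
\newcommand{\lbr}{[\![}
\newcommand{\rbr}{]\!]}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OD}{\mathcal{O}_D}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[When $(F_n\wedge X)^{hG}$ is $K(n)$-local]{When the homotopy fixed points of $F_n\wedge X$ are $K(n)$-local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed subgroup $G$ of the extended Morava stabilizer group $G_n$, Davis proved that $(L_{K(n)}(E_n\wedge X))^{hG}$ is the $K(n)$-localization of $(F_n\wedge X)^{hG}$. We study when this localization can be omitted, for $X$ finite. If $X$ has type $0$, it can be omitted exactly when $G$ is open. If $X$ has type $n-1\geq1$, it can be omitted exactly when the image of $G$ in $G_n/\Z_p^\times$ has dimension at least $n-1$. For the types in between, it can be omitted when this image is open, and the converse holds if $G$ is pro-$p$ and $2(p-1)>n^2$.
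\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a height $n\geq1$. Write $\Gamma$ for the Honda formal group of height $n$ over $\F_{p^n}$, and $E_n$ for its Lubin--Tate spectrum. The endomorphism ring of $\Gamma$ is the maximal order $\OD$ in a central division algebra $D$ of dimension $n^2$ over $\Q_p$. The group $G_n=\OD^\times\rtimes\mathrm{Gal}(\F_{p^n}/\F_p)$ acts on $E_n$. Throughout, $G$ is a closed subgroup of $G_n$.

Davis \cite{cts} made this action continuous by means of a discrete $G_n$-spectrum $F_n$, the colimit of the spectra that Devinatz and Hopkins \cite{DH} attach to the open normal subgroups of $G_n$. For every spectrum $X$ he defined $(L_{K(n)}(E_n\wedge X))^{hG}$ and its descent spectral sequence, and he proved that the natural map
\begin{equation}\label{map}\zig
(F_n\wedge X)^{hG}\longrightarrow (L_{K(n)}(E_n\wedge X))^{hG}
\end{equation}
is a $K(n)$-localization \cite[Thm. 9.7]{cts}. For finite $X$, the target is $E_n^{hG}\wedge X$.

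It is known that (\ref{map}) is an equivalence for finite $X$ in two cases: when $X$ has type at least $n$ \cite[Cor. 9.8]{cts}, and when $G$ is open \cite{open}. (For $G=G_n$, the latter is due to Behrens.) It is not an equivalence when $G$ is trivial and $X=S^0$ \cite[Lem. 6.7]{cts}. This paper treats the closed subgroups that lie between these extremes. We begin by identifying the source of (\ref{map}).

\begin{Thm}\label{m1}
For every $G$ and every spectrum $X$,
\[(F_n\wedge X)^{hG}\simeq\colim_{V}\,E_n^{hV}\wedge X,\]
where $V$ runs over the open subgroups containing $G$, and neither the colimit nor the smash product is localized.
\end{Thm}

\begin{Def}
A finite $p$-local spectrum $X$ is {\em $G$-good\/} if (\ref{map}) is an equivalence. We write $d(G)$ for the dimension of the image of $G$ in the $p$-adic Lie group $G_n/\Z_p^\times$, so that $0\leq d(G)\leq n^2-1$.
\end{Def}

The $G$-good spectra form a thick subcategory. By \cite{HopkinsSmith}, there is an integer $r(G)\leq n$ such that they are the finite spectra of type at least $r(G)$. Our main result holds at every prime and height.

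\begin{Thm}\label{m2}
Let $X$ be a finite spectrum of type $r$.
\begin{enumerate}
\item[(a)] If $r=0$, then $X$ is $G$-good if and only if $G$ is open.
\item[(b)] If $r=n-1\geq1$, then $X$ is $G$-good if and only if $d(G)\geq n-1$.
\item[(c)] If $r\geq1$ and $d(G)=n^2-1$, then $X$ is $G$-good.
\end{enumerate}
\end{Thm}

The subgroups in (b) can be far from open. For example, let $G$ be the unit group of the ring of integers of a maximal subfield of $D$. This is an abelian subgroup of codimension $n^2-n$. If $X$ has type $n-1\geq1$, then $(F_n\wedge X)^{hG}$ is already $K(n)$-local, and each group $\pi_t(E_n^{hG}\wedge X)$ is a quotient of $\pi_t(E_n^{hV}\wedge X)$ for some open $V$. The next theorem shows that, at large primes, the type $n-1$ cannot be lowered.

\begin{Thm}\label{m3}
Suppose that $n\geq3$, $p\geq n+3$, and $G$ is a pro-$p$ group with $\dim G<2(p-1)$. If the spectra of type $n-2$ are $G$-good, then $d(G)=n^2-1$.
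\end{Thm}

For $n\geq 3$, the conditions on $p$ and $\dim G$ follow from $2(p-1)>n^2$. Thus the two theorems give a complete classification in the following cases.

\begin{Cor}
Suppose that $n\leq2$, or that $G$ is pro-$p$ and $2(p-1)>n^2$. Then
\[r(G)=\begin{cases}0&\text{if $G$ is open,}\\
1&\text{if $G$ is not open and $d(G)=n^2-1$,}\\
n-1&\text{if $n-1\leq d(G)<n^2-1$,}\\
n&\text{if $d(G)<n-1$.}\end{cases}\]
\end{Cor}

The first, second, and fourth lines hold for all $n$, $p$, and $G$. We have not proved the third line in that generality. Without the hypotheses of Theorem \ref{m3}, we obtain only $1\leq r(G)\leq n-1$ there.

Theorem \ref{m1} is a short deduction from \cite{open} and the nilpotence methods of \cite{Mathew} and \cite{CM}, and Theorem \ref{m2}(c) is elementary. Part (a) follows from the rational calculation of Barthel, Schlank, Stapleton, and Weinstein \cite{BSSW}; for the kernel of the determinant at odd primes, it can also be read off from the work of Li \cite{Li}. Most of the paper is devoted to part (b) and Theorem \ref{m3}.

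Part (b) concerns the action of $G$ on the local field $\F_{p^n}(\!(u_{n-1})\!)$. We use the Igusa tower of this field, whose connected part was studied by Gross and Torii. Barthel, Mann, Ray, Schlank, Senger, Weinstein, and Zhou \cite{coheight} recently computed the cohomology of the norm one subgroup with coefficients in the completion of that part. The perfection of the tower has extra symmetries, which come from splittings of the connected--\'etale sequence, as in the work of Caraiani and Scholze \cite{CS} and Howe \cite{Howe}. We show that, when $d(G)\geq n-1$, all sufficiently small such symmetries act trivially on cohomology. This plays the role of Tate's normalized traces \cite{Tate}, and it allows us to extend cocycles by successive approximation.

The paper is organized as follows. Section 2 collects background. Section 3 proves Theorem \ref{m1} and parts (a) and (c) of Theorem \ref{m2}. Section 4 shows that the condition in part (b) is necessary. Section 5 contains an estimate for characters of a formal group, which Section 6 uses to show that the condition is sufficient. Section 7 proves Theorem \ref{m3}.

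\section{Notation and preliminaries}

We abbreviate $E=E_n$, $F=F_n$, and $\F=\F_{p^n}$, and we set $I_j=(p,u_1,\dots,u_{j-1})$. Group cohomology is always the cohomology of continuous cochains. Put $U_k=1+p^k\OD$ and $U=U_2$. The letter $V$ denotes an open subgroup of $G_n$, and $\colim_V$ is taken over those containing $G$. With the appropriate sign convention, a central element $z\in\Z_p^\times$ acts on $E_{2t}$ by $z^t$.

By \cite[Thm. 8.2.1]{BD}, $E^{hG}$ is the commutative ring spectrum of \cite{DH}. For finite $X$, the $K(n)$-local $E$-Adams spectral sequence of $E^{hG}\wedge X$ has the form
\begin{equation}\label{ss}\zig
H^s(G;E_tX)\Rightarrow\pi_{t-s}(E^{hG}\wedge X).
\end{equation}
It is natural in $G$ and $X$, and multiplicative if $X$ is a ring spectrum. By a theorem of Hopkins and Ravenel, the unit of the $K(n)$-local category lies in the thick tensor ideal generated by $E$ \cite[Prop. 10.10]{Mathew}. Hence (\ref{ss}) has a horizontal vanishing line on a finite page, and the line and the page are independent of $G$ and $X$.

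We use two results of Lazard \cite[V.2]{Lazard}. First, if $G\subset U$, then $\Z_p$ has a free resolution over $\Z_p\lbr G\rbr$ whose $i$th term has rank $\binom{\dim G}{i}$. In particular, $\dim H^*(G;\F_p)\leq2^{n^2}$. Second, if $G$ is uniform and $p$ is odd, then $H^*(G;\F_p)$ is the exterior algebra on $H^1(G;\F_p)$.

When $n\geq2$, we write
\[h=n-1,\qquad x=u_{n-1},\qquad O=E_0/I_h=\F\lbr x\rbr,\qquad K=\F(\!(x)\!).\]
Valuations $v$ on extensions of $K$ are normalized by $v(x)=1$. For $g\in\OD^\times$, let $i(g)=v(gx-x)$. This is the largest $m$ such that $g$ lifts to an automorphism of the universal deformation over $O/x^m$. Keating \cite[Thm. 1.1]{Keating} computed it exactly. We need only the following consequence of his formula.

\begin{Thm}[Keating]\label{keating}
There is a constant $c\geq1$ such that
\[c^{-1}p^{hk}\leq i(g)\leq c\,p^{hk}\]
for all $k\geq1$ and all $g\in\Z_p^\times U_k\smallsetminus\Z_p^\times U_{k+1}$.
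\end{Thm}

\section{Homotopy fixed points for $F_n\wedge X$}

\begin{Lem}\label{tate}
Let $k\geq2$, let $Q$ be a subgroup of $G_n/U_k$, and let $Y$ be a module over $A=E^{hU_k}$ in spectra with a $Q$-action. Then the norm $Y_{hQ}\to Y^{hQ}$ is an equivalence.
\end{Lem}

\begin{proof}
Since $E$ is an $A$-module, $L_{K(n)}S^0$ lies in the thick tensor ideal of the $K(n)$-local category generated by $A$. Also, $A$ is a $K(n)$-local $G_n/U_k$-Galois extension \cite[Thm. 5.4.4]{Rognes}, so $L_{K(n)}(A\wedge A)$, with $Q$ acting on one factor, is induced from the trivial group. Smashing $K(n)$-locally with $A$, we see that $A$ lies in the thick subcategory generated by the induced $Q$-spectra. The same is then true of $A\wedge Y$ and of its retract $Y$. The norm is an equivalence on this subcategory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m1}]
Let $G'=G\cap U$ and $Q=G/G'$. For closed subgroups of $U$, the $E_2$-term of the descent spectral sequence of a discrete spectrum \cite[\S7]{cts} vanishes for $s>n^2+1$. So these homotopy fixed points commute with filtered colimits, both in the spectrum and in the subgroup. Since $F^{hV}\simeq E^{hV}$ for open $V$ \cite{open}, we obtain
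\[(F\wedge X)^{hG'}\simeq\colim_{k\geq2}\,E^{h(G'U_k)}\wedge X.\]
Apply $(-)^{hQ}$, and note that $GU_k/G'U_k=Q$. By Lemma \ref{tate}, this functor commutes with the colimit and with the smash product.
\end{proof}

\begin{Def}
Let $M$ be a topological module over an open subgroup containing $G$. We call $M$ {\em $G$-good\/} if $\colim_VH^*(V;M)\to H^*(G;M)$ is an isomorphism.
\end{Def}

Every discrete module is $G$-good.

\begin{Lem}\label{algebraic}
Let $r\geq1$. If $E_t/I_j$ is $(G\cap U)$-good for all $t$ and all $r\leq j<n$, then every finite spectrum $X$ of type $r$ is $G$-good.
\end{Lem}

\begin{proof}
By Landweber's filtration and exactness theorems, $E_*X$ has a finite equivariant filtration whose quotients are shifts of $E_*/I_j$, with $r\leq j\leq n$. Hence $E_tX$ is $(G\cap U)$-good. It is $G$-good by the Hochschild--Serre spectral sequences for the finite quotient $Q$ above. The uniform vanishing line allows us to take the colimit of (\ref{ss}) over $V$, and we conclude by Theorem \ref{m1}.
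\end{proof}

\begin{Lem}\label{baire}
If $X$ is $G$-good, then for each $t$ there is an open $V\supset G$ such that $\pi_t(E^{hV}\wedge X)\to\pi_t(E^{hG}\wedge X)$ is surjective.
\end{Lem}

\begin{proof}
Let $\{M_I\}$ be the usual tower of generalized Moore spectra of type $n$. By (\ref{ss}), the groups $\pi_t(E^{hG}\wedge X\wedge M_I)$ are finite. So their limit $\pi_t(E^{hG}\wedge X)$ is profinite, and restriction maps are continuous. By hypothesis, this group is the union of countably many closed subgroups, namely the images for the various $V$. By Baire's theorem, one of these has finite index. Now shrink $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}(a)]
It suffices to show that $S^0$ is not $G$-good when $\dim G<n^2$. The action of the center shows that $H^*(V;E_t)\otimes\Q=0$ for $t\neq0$. Thus
\[\pi_{-n^2}(E^{hV})\otimes\Q=H^{n^2}(V;E_0)\otimes\Q.\]
The restriction maps between these groups are injective, by transfer. For $V=G_n$ the group is nonzero, because $\pi_*(L_{K(n)}S^0)\otimes\Q$ is an exterior algebra over $\Q_p$ on classes of degrees $-1,-3,\dots,1-2n$ \cite[Thm. A]{BSSW}. So there is a class of filtration $n^2$ in $\pi_{-n^2}(E^{hG_n})$ whose image in $\pi_{-n^2}(F^{hG})$ has infinite order. Its image in $\pi_{-n^2}(E^{hG})$ is torsion, since $H^s(G;E_*)\otimes\Q=0$ for $s>\dim G$.
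\end{proof}

\begin{proof}[Proof of Theorem \ref{m2}(c)]
We verify the hypothesis of Lemma \ref{algebraic}. We may assume that $G\subset U$ and that $G$ is not open. Then $G\cap\Z_p^\times=1$, and the groups $G\times Z_k$, where $Z_k=1+p^k\Z_p$, are cofinal among the open subgroups containing $G$. For $j\geq1$, $Z_k$ acts trivially on $M=E_t/I_j$, and $H^1(Z_k;M)\to H^1(Z_{k+1};M)$ is zero. The Hochschild--Serre spectral sequence shows that $M$ is $G$-good.
\end{proof}

\section{Spectra of type $n-1$ when $d(G)<n-1$}

In this section, $n\geq2$ and $d=d(G)<h$. We construct functions that are almost invariant under $G$, but not under a given open subgroup, and we realize them in homotopy.

\begin{Lem}\label{norms}
Given an open subgroup $V$ and $b\geq1$, there is an $f\in K$, with $v(f)=-a<0$, such that $v(gf-f)\geq ba$ for all $g\in G$, while $gf-f\notin O$ for some $g\in V$.
\end{Lem}

\begin{proof}
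We may assume that $V\subset U$. For $k$ large, let $z=\prod gx$, where $g$ runs over representatives for $G/(G\cap\Z_p^\times U_k)$. Then $m=v(z)$ is at most a constant times $p^{dk}$. By Theorem \ref{keating},
\[v(gz/z-1)\geq\rho:=c^{-1}p^{hk}-1\qquad(g\in G).\]
Since $d<h$, we can choose $j$ prime to $p$ such that $a=jm$ lies between $\rho/(2b+2)$ and $\rho/(b+1)$. Then $f=z^{-j}$ has the first property.

Suppose that $gf-f\in O$ for all $g\in V$. Then $v(gz/z-1)\geq a$ for all $g\in V$. Regard $z$ as a power series in $x$. The series $z(x+xw)/z(x)-1\in O\lbr w\rbr$ reduces to $(1+w)^m-1$ modulo $x$, so it is a unit times a monic polynomial of degree at most $m$. If $w_i$ are the roots of this polynomial, then
\[a\leq\sum_iv(gx/x-1-w_i)\qquad(g\in V).\]
We average this inequality over $V$. For any $w$ algebraic over $K$, Theorem \ref{keating} shows that the $g\in V$ with $v(gx-w)>c\,p^{hl}$ lie in one coset of $V\cap\Z_p^\times U_{l+1}$. Such a coset has measure at most a constant times $p^{-(n^2-1)l}$. As $n^2-1>h$, the average of $v(gx-w)$ is bounded above independently of $w$. Hence $a/m$ is bounded independently of $k$. This is false for large $k$.
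\end{proof}

Let $X$ be a generalized Moore spectrum of type $h$ with a self-map $\nu$ that induces $v_h^e$ on $BP$-homology \cite[\S4]{HS}. Let $Y_j$ be the cofiber of $\nu^j$, and let $\mathfrak a_j=(I_h,v_h^{ej})\subset E_*$. Then $E_*Y_j$ surjects onto $E_*/\mathfrak a_j$.

\begin{Lem}\label{realize}
There is a power $P$ of $p$, independent of $j$, with the following property. For each homogeneous $y\in(E_*/\mathfrak a_j)^G$, the element $y^P$ is in the image of $\pi_*(E^{hG}\wedge Y_j)$.
\end{Lem}

\begin{proof}
Let $A_j$ be the endomorphism ring spectrum of $Y_j$. The spectrum $Y_j$ has $2^n$ cells and is built from two copies of $X$. So there is an $l$, independent of $j$, such that $p^l=0$ in $\pi_0A_j$ and the central homomorphism $E_*\to E_*A_j$ kills $\mathfrak a_j^l$. If $\tilde y\in E_*$ lifts $y$, then $\tilde y^{p^l}$ is $G$-invariant modulo $\mathfrak a_j^l$. It therefore defines a central element of $E_2^{0,*}$ in (\ref{ss}) for $A_j$. By the Leibniz rule, each further $p^l$th power survives one more page. By the uniform vanishing line, a fixed power is a permanent cycle. Let a class that it detects act on the bottom cell of $Y_j$.
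\end{proof}

\begin{Thm}\label{necessary}
If $d(G)<h$, then $X$ is not $G$-good.
\end{Thm}

\begin{proof}
Suppose that it is. By Lemma \ref{baire}, there is an open $V$ that fixes the image of $\pi_{-1}(F^{hG}\wedge X)$ in $\pi_{-1}(F\wedge X)$ pointwise. Choose $f$ as in Lemma \ref{norms}, with $b=P(e+1)$. Put $j_0=\lceil a/e\rceil$ and $j=Pj_0$. Then $y=fv_h^{ej_0}$ is $G$-invariant in $E_*/\mathfrak a_j$. Consider the cofiber sequence
\[X\overset{\nu^j}{\longrightarrow}X'\longrightarrow Y\overset{\partial}{\longrightarrow}\Sigma X,\]
where $X'$ and $Y$ are desuspensions of $X$ and $Y_j$. There are compatible equivariant maps $E_0X'\to K$ and $E_0Y\to K/O$. Since $Y$ has type $n$, it is $G$-good, so Lemma \ref{realize} gives a class in $\pi_0(F^{hG}\wedge Y)$ that maps to $f^P\in K/O$. Let $\xi$ be its image in $\pi_0(F\wedge Y)$.

For $g\in V$ we have $\partial(g\xi-\xi)=0$. So $g\xi-\xi$ lifts to the discrete $G_n$-module $\pi_0(F\wedge X')$, and the image $w\in K$ of this lift has open stabilizer. Now $K$ is finite over the closed subfield generated by $\F$ and any nonconstant element, whereas every open subgroup has infinite image in $\mathrm{Aut}(K)$, by Theorem \ref{keating}. Thus $w\in\F$. It follows that $(gf-f)^P\in O$ for all $g\in V$, contrary to the choice of $f$.
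\end{proof}

\section{Characters that are trivial on a lattice}

Let $H$ be the Honda formal group of height $h$ over $\F_p$, so that $[p](z)=z^{p^h}$. Given $s\geq1$, put $q=p^{hs}$. Let $S_s$ be the Hopf algebra dual to $\mathcal O(H[p^s])=\F_p[z]/(z^q)$, with basis $\partial_0=1,\partial_1,\dots,\partial_{q-1}$ dual to the powers of $z$. A point $\lambda$ of $H[p^s]$ corresponds to the group-like element
\[\chi_\lambda=\sum_{i<q}\lambda^i\partial_i.\]
Let $\fd_e\subset S_s$ be the ideal generated by the $\partial_i$ with $0<i<q/p^{he}$. A representation of $H[p^s]$ is killed by $\fd_e$ exactly when $p^eH[p^s]$ acts trivially on it.

The ring $S_s$ is the coordinate ring of $H^\vee[p^s]$, where $H^\vee$ is the dual $p$-divisible group, and $\fd_e$ is the ideal of the kernel of $p^e$. If $h\geq2$, then $H^\vee$ is a formal group of dimension $h-1$. If $h=1$, it is \'etale. In both cases,
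\begin{equation}\label{square}\zig
\fd_{e+1}\subset\fd_e^2.
\end{equation}

The next lemma is where the dimension of $G$ will be used. A lattice of rank $h$ in $H$ is too dense to lie in the kernel of a character that is far from trivial.

\begin{Lem}\label{lattice}
Given $\varepsilon>0$ and an integer $b\geq1$, there is an $e$ with the following property. Let $s,\ell\geq1$ be integers, and let $O'$ be the ring of integers in a finite extension of $K$. Suppose that $\lambda_1,\dots,\lambda_h\in H(O')$ satisfy
\[\ell/q\leq v\bigl([a_1]\lambda_1+_H\dots+_H[a_h]\lambda_h\bigr)<p^{hb}\ell/q\qquad\text{for all }a\in\Z^h\smallsetminus p\Z^h.\]
Then, in $O'\otimes S_s$,
\[x^{h\lceil\varepsilon\ell\rceil}\,\fd_e\subset(x^\ell,\chi_{\lambda_1}-1,\dots,\chi_{\lambda_h}-1).\]
\end{Lem}

\begin{proof}
The ring $O'\otimes S_s$ is a quotient of a regular ring $A$ of dimension $h$. We take $A=O'\lbr y_1,\dots,y_{h-1}\rbr$ if $h\geq2$, and $A=O'\otimes S_s$ if $h=1$. Let $\mathfrak j\subset A$ be the preimage of the ideal on the right, and lift the $\partial_i$ to $A$. Put
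\[t=h(b+1)+1,\qquad\kappa=\varepsilon p^{-t-1},\qquad N=\lceil2/\kappa\rceil,\]
and choose $e_0$ with $p^{-he_0}\leq\kappa/2$. We show that $x^{\lceil\varepsilon\ell\rceil}\fd_{e_0}^N$ lies in the integral closure $\overline{\mathfrak j}$. The Brian\c{c}on--Skoda theorem \cite{LS} says that $(\overline{\mathfrak j})^h\subset\mathfrak j$, so the lemma will follow from (\ref{square}).

We use the valuative criterion. The ideal $\mathfrak j$ has finite colength, so it suffices to consider valuations centered at a maximal ideal. Thus we map $A$ to the valuation ring $\mathcal O$ of a complete algebraically closed field, with $v(x)=1$. Let $\delta\leq\ell$ be the valuation of $\mathfrak j\mathcal O$. If $\delta\leq\varepsilon\ell$, there is nothing to prove, so assume that $\delta>\varepsilon\ell$.

Let $\mu=\ell/q$ and $\psi(z)=\sum_{i<q}\partial_iz^i\in\mathcal O[z]$. Modulo $\mathfrak j$, this polynomial is a character of $H[p^s]$. Since $q\mu\geq\delta$, it defines a homomorphism from the disc $\{v(z)\geq\mu\}$, under $+_H$, to $(\mathcal O/\mathfrak j\mathcal O)^\times$. This homomorphism kills the group $\Lambda$ generated by the $\lambda_j$. Let
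\[w(\rho)=\min_{i\geq1}\,(v(\partial_i)+i\rho).\]
For rational $\rho$, this is the minimum of $v(\psi-1)$ on the disc $\{v(z)\geq\rho\}$. The function $w$ is concave, and its left slope at $\rho$ is the number of zeros of $\psi-1$ in that disc. In particular, there are at most $w(\mu)/\mu$ zeros with $v(z)\geq\mu$.

Suppose that $p^{t+1}w(\mu)<\delta$. The congruence $\psi(z^{p^h})\equiv\psi(z)^p$ gives $w(p^{hj}\mu)=p^jw(\mu)$ for $0\leq j\leq t+1$. By concavity, the number of zeros in the disc $\{v(z)\geq p^{ht}\mu\}$ is at least
\[\frac{(p^{t+1}-p^t)\,w(\mu)}{(p^{h(t+1)}-p^{ht})\,\mu}\geq p^{t-h(t+1)}\,\frac{w(\mu)}{\mu}.\]
The same bound holds for every $\Lambda$-translate of this disc, because $\psi$ is $\Lambda$-invariant modulo $\mathfrak j$. By hypothesis, there are at least $p^{h(t-b)}$ disjoint translates. Counting zeros, we find that
\[h(t-b)+t-h(t+1)\leq0,\]
which contradicts the choice of $t$.

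Therefore $w(\mu)\geq\kappa\ell$. For $0<i<q/p^{he_0}$, this gives $v(\partial_i)\geq\kappa\ell-i\mu\geq\kappa\ell/2$. So a product of $N$ such elements has valuation at least $\ell\geq\delta$, as required.
\end{proof}

\section{Spectra of type $n-1$ when $d(G)\geq n-1$}

In this section, $n\geq2$, $G\subset U$, and $d(G)\geq h$. We prove the following result. With Lemma \ref{algebraic} and Theorem \ref{necessary}, it gives Theorem \ref{m2}(b).

\begin{Thm}\label{sufficient}
The module $E_t/I_h$ is $G$-good for every $t$.
\end{Thm}

Since $U$ acts $\F$-linearly, we may replace $\F$, in this section, by a finite extension containing $\F_{p^h}$.

Let $\cG$ be the $p$-divisible group over $O$ of the universal deformation. Over $K$, its connected part $\cG^0$ has height $h$, and its \'etale quotient $\cG^{\mathrm{et}}$ has height one. Pairs of isomorphisms $H\cong\cG^0$ and $\Q_p/\Z_p\cong\cG^{\mathrm{et}}$ are classified by a pro-\'etale torsor over $K$ under $J=\mathrm{Aut}(H)\times\Z_p^\times$. Let $J_m\subset J$ be the congruence subgroup of level $p^m$, and let $K_m$ be the corresponding finite \'etale $K$-algebra, so that $K_0=K$. The group $U$ acts on $K_m$, commuting with $J$. This action is continuous, because every homomorphism from a finitely generated pro-$p$ group to a profinite group is continuous. Put
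\[B_{m,s}=K_m^{1/p^{hs}}.\]
On a finite product of fields, $v$ denotes the minimum of the valuations. A subscript $\infty$ always denotes a colimit, without completion.

\begin{Lem}\label{torsor}
For $m\geq s\geq1$, $B_{m,s}$ is an $H[p^s]$-torsor over $K_m$, and this action commutes with $U$. These actions make $B_{\infty,\infty}$ a torsor over $K_\infty$ under the affine group scheme $T=\lim_sH[p^s]$, and the invariants of $p^sT$ are $B_{\infty,s}$.
\end{Lem}

\begin{proof}
The Newton polygon of $[p]_{\cG}$ shows that a point of $\cG$ of exact order $p^s$ has valuation $1/((p-1)p^{s-1}p^{hs})$. The denominator is the degree of the $K$-scheme of points of $\cG[p^s]$ whose images generate $\cG^{\mathrm{et}}[p^s]$. So this scheme is the spectrum of a field, and it remains reduced over $K_m$.

Over $K_m$, the fiber above the canonical generator of $\cG^{\mathrm{et}}[p^s]$ is a $U$-equivariant $H[p^s]$-torsor. It is reduced, and radicial of degree $p^{hs}$. A local field of characteristic $p$ has only one purely inseparable extension of this degree, so the fiber is $\mathrm{Spec}\,B_{m,s}$. Multiplication by $p$ gives the transition maps.
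\end{proof}

We shall have to keep track of the sizes of cochains. A {\em valued complex\/} is a cochain complex $C$ of $\F_p$-vector spaces, each complete for a valuation $v$, such that $v(dz)\geq v(z)$. An example is the continuous cochain complex $C(G;B_{m,s})$, where the valuation of a cochain is the minimum of the valuations of its values. For a valued complex or module, write
\[C[a,b]=\{v\geq a\}/\{v\geq b\}.\]

\begin{Def}
Let $\theta\colon C\to C'$ be a chain map that lowers valuations by a bounded amount. We call $\theta$ {\em null\/} if there is a constant $L$ such that, for every cocycle $z$, we have $\theta z=dw$ with $v(w)\geq v(z)-L$. We call $\theta$ {\em almost null\/} if, for all large integers $\ell$ and all real $a$, the map
\[\theta\colon C[a,a+\ell]\to C'[a-\ell/4,a+3\ell/4]\]
is zero on cohomology.
\end{Def}

\begin{Lem}\label{twice}
The composite of two almost null maps is null.
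\end{Lem}

\begin{proof}
Let the maps be $\theta$ and $\theta'$, and let $z$ be a cocycle with $v(z)=a$. Fix a large multiple $\ell_0$ of $4$, and put $\ell_j=2^j\ell_0$. We can write $\theta z=dw_j+r_j$, with
\[v(w_j)\geq a-\ell_j/4,\qquad v(r_j)\geq a+3\ell_j/4.\]
Then $w_{j+1}-w_j$ is a cocycle in $C'[a-\ell_j/2,a+3\ell_j/4]$. Hence $\theta'(w_{j+1}-w_j)=du_j+s_j$, with $v(s_j)\geq a+7\ell_j/16$. The series $w=\theta'w_0+\sum_js_j$ converges, and $a-v(w)$ is bounded above independently of $z$. Since $ds_j=\theta'(r_j-r_{j+1})$, we have $dw=\theta'\theta z$.
\end{proof}

\begin{Lem}\label{trivial}
There is an $e$ such that, for all large $s$ and all $m\geq s$, every element of $\fd_e\subset S_s$ acts on $C(G;B_{m,s})$ by a null map.
\end{Lem}

\begin{proof}
Choose $h$ elements of $G$ whose logarithms are linearly independent in $D/\Q_p$. Given a large integer $\ell$, let $k$ be least such that $c^{-1}p^{hk}\geq2\ell$. Let $G'=G\cap U_k$, and let $\gamma_1,\dots,\gamma_h\in G'$ be the $p^k$th powers of the chosen elements. Call $\gamma_1^{a_1}\cdots\gamma_h^{a_h}$ {\em primitive\/} if $a\notin p\Z^h$. There is a $k_0$, independent of $\ell$, such that no primitive element lies in $\Z_p^\times U_{k+k_0}$. So Theorem \ref{keating} gives a constant $c_1$ such that
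\begin{equation}\label{breaks}\zig
i(g)\geq2\ell\ \text{ for all }g\in G',\qquad i(g)\leq c_1\ell\ \text{ for primitive }g.
\end{equation}

Fix $m\geq s$, with $q=p^{hs}>2c_1$. In this proof, $O(1)$ denotes a quantity that is bounded in terms of $m$ and $s$, and $\ell$ is large in terms of $m$ and $s$. Then $G'$ preserves each field factor $K'$ of $K_m$ and acts trivially on its residue field. Let $O'$ be the ring of integers of $K'$, with uniformizer $\pi$. Since $dx/d\pi\neq0$, Taylor's formula gives $v(g\pi-\pi)=i(g)+O(1)$ for $g\in G'$.

We first show that $G'$ acts on $B=(K')^{1/q}$ approximately by translations. Being a torsor, $B$ is an invertible module over the Artinian ring $K'\otimes S_s$, so it is free on a generator $\beta$. The lattice $M=(O'\otimes S_s)\beta$ is stable under $G'$, by continuity. Write $g\beta=\chi(g)\beta$, with $\chi(g)\in O'\otimes S_s$. Since $g$ commutes with $S_s$, the operators $g$ and $\chi(g)$ agree on $M$ modulo $x^{2\ell-O(1)}$. In particular, $G'$ acts on every module $x^aM/x^{a+\ell}M$ through the same character
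\[\chi\colon G'\to(O'/x^\ell\otimes S_s)^\times.\]
The operators $\partial_i$ are linearly independent over $B$, so $K'\otimes S_s\otimes S_s$ embeds in the space of $K'$-bilinear maps $B\times B\to B$. As $g$ is multiplicative, it follows that $\chi(g)$ is group-like modulo $x^\ell$. Thus $\chi(g)\equiv\chi_{\lambda(g)}$ for a homomorphism $\lambda\colon G'\to H[p^s](O'/x^\ell)$.

The least valuation of an element of $(g-1)M$ is $v(g\pi^{1/q}-\pi^{1/q})+O(1)$. Hence $v(\lambda(g))=i(g)/q+O(1)$ for primitive $g$. By (\ref{breaks}), lifts of $\lambda(\gamma_1),\dots,\lambda(\gamma_h)$ satisfy the hypothesis of Lemma \ref{lattice}, for any $b$ with $p^{hb}>2c_1$.

Next, let $\mathfrak b$ be the ideal generated by the elements $\chi(g)-1$, and let $N=(n^2+1)2^{n^2}$. We claim that $\mathfrak b^N$ kills $H^*(G';M/x^\ell M)$. Let $\Delta$ be the finite abelian $p$-group $G'/\ker\chi$. Mapping Lazard's resolution for $G'$ into $\F_p[\Delta]$ gives a complex $C$ of finite free $\F_p[\Delta]$-modules, in degrees $0$ through $n^2$. Its cohomology is $H^*(\ker\chi;\F_p)$, which has dimension at most $2^{n^2}$. So the $N$th power of the augmentation ideal acts on $C$ by null-homotopic maps. Since $C\otimes_{\F_p[\Delta]}M/x^\ell M$ computes $H^*(G';M/x^\ell M)$, the claim follows.

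Now apply Lemma \ref{lattice} with $\varepsilon=1/(8hN(n^2+1))$. We obtain an $e_1$, independent of $m$, $s$, and $\ell$, such that $x^{hN\lceil\varepsilon\ell\rceil}\fd_{e_1}^N$ kills $H^*(G';M/x^\ell M)$. The filtration of $B$ by the $x^aM$ differs from the valuation filtration by $O(1)$. Therefore, for $\theta\in\fd_{e_1}^N$ and every $a$, the map
\[\theta\colon B_{m,s}[a,a+\ell]\to B_{m,s}[a-2hN\varepsilon\ell,\,a+\ell-2hN\varepsilon\ell]\]
is zero on $G'$-cohomology. This map is $G$-equivariant. By the Hochschild--Serre spectral sequence, a composite of $n^2+1$ such maps is zero on $G$-cohomology, which is concentrated in degrees at most $n^2$. So a product of $n^2+1$ elements of $\fd_{e_1}^N$ is almost null. We conclude by Lemma \ref{twice} and (\ref{square}).
\end{proof}

For $G\subset V\subset U$, let $C(V,G;B)$ be the kernel of the restriction $C(V;B)\to C(G;B)$. The restriction has a valuation-preserving section in each degree, because $G$ is a retract of the space $V$. So $B$ is $G$-good exactly when $\colim_VC(V,G;B)$ is acyclic. Let $P=p^h$. The next lemma replaces a cocycle by a $P$th power, with bounded loss.

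\begin{Lem}\label{step}
Fix $V$, $m$, and a degree $i$. There are constants $s_0$ and $L$ such that every cocycle $z\in C^i(V,G;K_m)$ can be written as $z=z'+dw$, where
\[z'\in C^i(V,G;K_m^P),\qquad w\in C^{i-1}(V,G;B_{m,s_0}),\qquad v(z'),\,v(w)\geq v(z)-L.\]
\end{Lem}

\begin{proof}
To obtain uniform constants, we treat all cocycles at once. Fix a set $\mathcal I$ and a function $a\colon\mathcal I\to\Z$, all of whose fibers have the cardinality of the continuum. Let $\Omega_{m,s}$ be the complex of families $(z_\iota)_{\iota\in\mathcal I}$ in $C(V,G;B_{m,s})$ for which $v(z_\iota)-a(\iota)$ is bounded below. In each degree, $\Omega_{m,s}$ is $\Omega_{0,0}\otimes_KB_{m,s}$. Hence faithfully flat descent and Lemma \ref{torsor} give
\begin{equation}\label{descent}\zig
\Omega_{\infty,s}\simeq R\Gamma(p^sT;\Omega_{\infty,\infty}),\qquad\Omega_{m,s}\simeq R\Gamma(J_m;\Omega_{\infty,s}).
\end{equation}
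The first formula uses the cohomology of an affine group scheme. The second uses the cohomology of discrete $J_m$-modules, and it also holds for $s=\infty$.

Lemma \ref{trivial} applies to both $G$ and $V$. By the long exact sequence and (\ref{square}), $p^sT$ acts trivially on $H^*(\Omega_{\infty,\infty})$ for large $s$. Moreover, the restriction
\[H^j(p^sT;\F_p)\to H^j(p^{s+1}T;\F_p)\]
is zero for $j>0$. Indeed, if $h=1$, then $T$ is of multiplicative type and the groups vanish. If $h\geq2$, then $H^*(T;\F_p)=\mathrm{Ext}^*_{\mathcal O(H^\vee)}(\F_p,\F_p)$ is the exterior algebra on $\mathrm{Lie}\,H^\vee$, and the restriction is induced by multiplication by $p$ on $H^\vee$.

Call a direct system indexed by $s$ {\em ind-zero\/} if each term maps to zero in a later term. Such systems form a Serre subcategory. By the hypercohomology spectral sequence of the first formula in (\ref{descent}), the kernel and cokernel of $H^j(\Omega_{\infty,s})\to H^j(\Omega_{\infty,\infty})$ are ind-zero for each $j$. So $H^j(\Omega_{\infty,\infty}/\Omega_{\infty,s})$ is ind-zero. By the second formula, $H^i(\Omega_{m,\infty}/\Omega_{m,s})$ is ind-zero as well. Thus
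\[H^i(\Omega_{m,s})\to H^i(\Omega_{m,\infty})\]
is surjective for some $s$.

Apply this to a family that lists, over each integer $a$, all cocycles in $C^i(V,G;B_{m,s+1})$ of valuation at least $a$. Each such cocycle is then the sum of a cocycle with values in $B_{m,s}$ and the coboundary of a cochain with values in a fixed $B_{m,s'}$, with a uniform loss of valuation. Raise this equation to the power $P^{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Let $\Delta_{m,s}=\colim_VC(V,G;B_{m,s})$. We first show that $\Delta_{m,\infty}$ is acyclic. By Frobenius, it is enough to treat a cocycle $z_0\in C^i(V,G;K_m)$. For $j\in\Z$, write $C_j(V)=C(V,G;K_m^{P^j})$. Frobenius identifies this complex with $C_0(V)$, multiplying valuations by $P^j$. Repeated use of Lemma \ref{step} gives cocycles $z_j\in C_j(V)$, cochains $w_j\in C_{j-s_0}(V)$, and a constant $L>0$ such that
\[z_j=z_{j+1}+dw_j,\qquad v(z_j),\,v(w_j)\geq-LP^j\qquad(j\geq0).\]

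The complex $C_j(V)[-LP^j,LP^j]$ is isomorphic to $C(V,G;K_m[-L,L])$, which does not depend on $j$. Its coefficient module is finite, so its cohomology is finite and dies on restriction to some open $V'\supset G$. Thus, on $V'$, we have for all $j$
\[z_j=du_j+r_j,\qquad u_j,r_j\in C_j(V'),\qquad v(u_j)\geq-LP^j,\qquad v(r_j)\geq LP^j.\]
The cochain $y_j=u_j-u_{j+1}-w_j$ satisfies $dy_j=r_{j+1}-r_j$. So it is a cocycle in
\[C_{j-s_0}(V')[-LP^{j+1},LP^j],\]
and this complex is again independent of $j$. On one smaller open subgroup $V''\supset G$, we therefore have $y_j=dt_j+y_j'$ for all $j$, with $y'_j\in C_{j-s_0}(V'')$ and $v(y_j')\geq LP^j$. The series $y=\sum_jy_j'$ converges in $C_{-s_0}(V'')$, and $dy=-r_0$. Hence $z_0=d(u_0-y)$, as claimed.

It follows that $\Delta_{\infty,\infty}$ is acyclic. The formulas (\ref{descent}) hold for $\Delta$, for the same reason as for $\Omega$, so $\Delta_{\infty,0}$ is acyclic. The module $M_t=E_{2t}/I_h\otimes_OK$ is the $t$th tensor power of the module of invariant differentials of $\cG^0$. Hence $M_t\otimes_KK_\infty\cong K_\infty$, compatibly with $U$. Taking $J$-cohomology shows that $\colim_VC(V,G;M_t)$ is acyclic, so $M_t$ is $G$-good. Finally, the quotient of $M_t$ by $E_{2t}/I_h$ is discrete, and therefore $E_{2t}/I_h$ is $G$-good.
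\end{proof}

\section{Spectra of type $n-2$}

In this section, $n\geq3$ and $p\geq n+3$. Let $\fg\subset D$ be the Lie algebra of $G$, and put
\[y=u_{n-2},\qquad R=E_0/I_{n-2}=\F\lbr y,x\rbr,\qquad N=H^2_\fm(R),\]
where $H^2_\fm$ is local cohomology at the ideal $(y,x)$. We now write $\cG$ for the universal deformation over $R$. For large $k$ we have $G\cap U_k=\exp(\fg\cap p^k\OD)$. We call a subgroup of this form, with $k\geq2$, {\em standard}. Theorem \ref{m3} follows from Lemma \ref{fixed} and Theorem \ref{notfixed} below.

\begin{Lem}\label{fixed}
Suppose that $G$ is pro-$p$, that $e=\dim G<2(p-1)$, and that the spectra of type $n-2$ are $G$-good. Let $G'=G\cap U_k$ be standard. Then some open subgroup fixes $N^{G'}$ pointwise.
\end{Lem}

\begin{proof}
Let $X$ be a generalized Moore spectrum of type $n-2$. We first show that $X$ is $G'$-good. Let $Y$ be the cofiber of (\ref{map}) for $G'$, and let $Q=G/G'$. By Lemma \ref{tate}, $Y_{hQ}\simeq Y^{hQ}\simeq*$.

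Suppose that a cyclic group $\langle\sigma\rangle$ of order $p$ acts on a spectrum $Z$, and that the homotopy orbits are $K(j)$-acyclic, where $j\geq1$. By the Gysin sequence, the cofiber of $\sigma-1$ is $K(j)$-acyclic. Since $\sigma-1$ is nilpotent on $K(j)_*Z$, it follows that $K(j)_*Z=0$. By induction on the order of $Q$, we get $K(j)_*Y=0$ for $j\geq1$. As $Y$ is $E(n)$-local and rationally trivial, $Y\simeq*$.

By local duality, the Pontryagin dual of $N$ is $\Omega^2_{R/\F}$. Gross and Hopkins \cite{GH} proved that the canonical module of $E_0$ is $E_{2n}$, up to a twist by the determinant. By adjunction, $\Omega^2_{R/\F}$ is isomorphic, as a $U$-module, to $M=E_{2t}/I_{n-2}$ for some $t$.

Choose $V\subset U$ as in Lemma \ref{baire}, for $G'$ and the degree $2t-e$. The central subgroup $\mu_{p-1}$ splits (\ref{ss}) into summands, in each of which the internal degree is constant modulo $2(p-1)$. Consider the summand containing the degree $2t$. For $G'$, it collapses, and its abutment in degree $2t-e$ is $H^e(G';E_{2t}X)$. For $V$, it has nothing in that degree of filtration less than $e$. So $H^e(V;E_{2t}X)\to H^e(G';E_{2t}X)$ is surjective. The functor $H^e(G';-)$ is right exact, and hence
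\begin{equation}\label{top}\zig
H^e(V;M)\to H^e(G';M)\quad\text{is surjective.}
\end{equation}

For $j\geq k$, let $V_j=\exp((\fg\cap p^k\OD)+p^j\OD)$. These are uniform groups, and their intersection is $G'$. Suppose that $j>k$ and $V_{j-1}\subset V$. The group $V_{j-1}$ is generated by $V_j$ and $U_{j-1}$. Each $\sigma\in U_{j-1}$ normalizes $V_j$ and acts trivially on its Frattini quotient, and hence on $H^*(V_j;\F_p)$.

Let $f\in N^{V_j}$, regarded as a map $M\to\F_p$. For $\xi\in H^e(V;M)$, we have
\[(\sigma f)_*\xi=\sigma(f_*\xi)=f_*\xi\qquad\text{in }H^e(V_j;\F_p).\]
By (\ref{top}), the $G'$-map $\sigma f-f$ induces zero on $H^e(G';-)$. A nonzero map $M\to\F_p$ would induce a surjection onto $H^e(G';\F_p)\neq0$. So $\sigma f=f$, and $N^{V_j}=N^{V_{j-1}}$. Since $N^{G'}=\bigcup_jN^{V_j}$, the lemma follows.
\end{proof}

\begin{Lem}\label{subspace}
If $\fg+\Q_p\neq D$, then there is a subspace $W$, with $\Q_p\subsetneq W\subset D$, such that $\dim W<n$ and $[\fg,W]\subset W$.
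\end{Lem}

\begin{proof}
If $\fg$ does not generate the algebra $D$, then it commutes with some $\alpha\notin\Q_p$, by the double centralizer theorem. In this case, take $W=\Q_p+\Q_p\alpha$.

Otherwise, $\fg$ acts irreducibly on $\overline{\Q}_p^{\,n}$, so it is reductive, with center in $\Q_p$. The simple factors of $[\fg,\fg]$ generate commuting subalgebras $D_i$, and $D=\bigotimes D_i$. Since $D$ is a division algebra over a local field, the degrees of the $D_i$ are pairwise coprime. If there are at least two factors, then the smallest one has dimension less than $n$, and we take it to be $W$.

It remains to exclude the case that $\mathfrak s=[\fg,\fg]$ is simple. It has no nonzero nilpotent elements. By Kneser's theorem \cite[Thm. 6.5]{PR}, $\mathfrak s\cong\mathfrak{sl}_1(\Delta)$, where $\Delta$ is a central division algebra of degree $m\geq2$ over an extension $L$ of $\Q_p$, say of degree $l$. Irreducibility gives $n\geq m^l$. If $L'$ is a finite extension of $\Q_p$ such that $L\otimes L'$ splits $\Delta$, then $\mathfrak s\otimes L'$ has a Borel subalgebra. The right annihilator of its nilradical is a right ideal of dimension $n$ in $D\otimes L'$. So $L'$ splits $D$, and $n$ divides $[L':\Q_p]$.

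Taking $L'$ unramified of degree $ml$, we get $m^l\leq n\leq ml$. If $l=1$, then $m=n$ and $\fg+\Q_p=D$. Otherwise, $m=l=2$ and $n=4$, and a quadratic field $L'\neq L$ gives a contradiction.
\end{proof}

To construct invariants in $N$, we pass to infinite level, where the action becomes explicit; the coordinates below are those of Weinstein \cite{Weinstein}. For $m\geq1$, let $R_m$ be the finite $R$-algebra classifying the Drinfeld bases of $\cG[p^m]$ of the form $(Q_{1,m},Q_{2,m},0,\dots,0)$. By \cite[\S4]{Drinfeld}, it is a regular local ring with parameters $Q_{1,m}$ and $Q_{2,m}$, and $R_{m+1}$ is obtained from $R_m$ by adjoining solutions of $[p](Q_{i,m+1})=Q_{i,m}$. The group $U\times\GL_2(\Z_p)$ acts on $R_\infty=\colim_mR_m$. Let $\hat A$ be the $\fm$-adic completion of $R_\infty$, and now let $q=p^n$.

\begin{Lem}\label{infinite}
{\rm(i)} We have $\hat A=\F\lbr t_1^{1/p^\infty},t_2^{1/p^\infty}\rbr$, with $Q_{i,m}\equiv t_i^{1/q^{m-1}}$ modulo $(t_1,t_2)$. The subring $A=\F\lbr t_1,t_2\rbr$ is stable under $U\times\GL_2(\Z_p)$, which acts through its natural action on $\Gamma\times\Gamma$.

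{\rm(ii)} Let $G\subset U$ and $0<\eta\in\Z[1/p]$. If a class in $H^2_\fm(y^{2\eta}\hat A)$ is fixed by $G\times\GL_2(\Z_p)$, then some Frobenius power of its image in $H^2_\fm(\hat A)$ comes from $N^G$.
\end{Lem}

\begin{proof}
Let $\fm_1$ be the maximal ideal of $R_1$. Modulo $\fm_1$, we have $\cG=\Gamma$ and $Q_{i,m+1}^q=Q_{i,m}$. So
\[R_\infty/\fm_1R_\infty=\F[t_1^{1/p^\infty},t_2^{1/p^\infty}]/(t_1,t_2),\]
with the stated action. The ideal $\fm_1R_\infty$ is generated by the regular sequence $Q_{1,2}^q,Q_{2,2}^q$, and Frobenius maps $R_\infty/(Q_{1,2}^{q/p},Q_{2,2}^{q/p})$ isomorphically onto $R_\infty/\fm_1R_\infty$. By d\'evissage, $\hat A$ is perfect. It is therefore the inverse limit of $R_\infty/\fm_1R_\infty$ along Frobenius, which proves (i).

It follows that $H^2_\fm(\hat A)=\colim_mH^2_\fm(R_m^{\mathrm{perf}})$. After inverting $y$, the ring $R_m^{\mathrm{perf}}$ is the $\GL_2(\Z/p^m)$-Galois extension of $R^{\mathrm{perf}}$ that classifies bases of the \'etale quotient of $\cG[p^m]$. So the image of the trace $R_m^{\mathrm{perf}}\to R^{\mathrm{perf}}$ contains a power of $y$. This image is closed under $p$th roots, so it contains $y^\eta$. Hence $y^\eta$ kills the kernel and cokernel of
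\[H^2_\fm(R^{\mathrm{perf}})\to H^2_\fm(\hat A)^{\GL_2(\Z_p)}.\]
The image of the given class in $H^2_\fm(y^\eta\hat A)$ thus lifts to $H^2_\fm(y^\eta R^{\mathrm{perf}})$, and the image of the lift in $H^2_\fm(R^{\mathrm{perf}})$ is $G$-invariant. The last group is the colimit of $N$ along Frobenius, which is injective. This proves (ii).
\end{proof}

Let $\ord$ be the valuation on $D$ with $\ord(p)=n$. For $\beta\in\OD$, let $L_\beta\subset\Gamma\times\Gamma$ be the graph of $\beta$, with equation $\ell_\beta=t_2-_\Gamma\beta(t_1)$ and coordinate $t=t_1$. We call these subgroups and their $\GL_2(\Z_p)$-translates {\em lines}. The restriction of $\ell_\beta$ to $L_\alpha$ vanishes to order $p^{\ord(\alpha-\beta)}$, and $\ell_\beta-\ell_\alpha$ is divisible by the same power of $t$.

\begin{Lem}\label{away}
Suppose that $\alpha\in\OD$ and $\alpha\notin\Z_p+p^{j}\OD$, and let $\rho=q^j$. Then there is an $\eta>0$ such that $t^{3\rho}\in(y^{2\eta},\ell_\alpha)$ in $\hat A$.
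\end{Lem}

\begin{proof}
At a geometric point where $y=0$, the group of points of $\cG[p^m]$ is cyclic. So the element
\[\nu=\prod_{[a:b]\in\mathbb P^1(\Z/p^m)}\bigl([a]Q_{1,m}+_{\cG}[b]Q_{2,m}\bigr)^{q^{m-1}/p^m}\]
lies in the radical of $y\hat A$, and hence in $y^{2\eta}\hat A$ for some $\eta>0$. For large $m$, Lemma \ref{infinite}(i) shows that $\nu$ is congruent, modulo $(t^{3\rho+1},\ell_\alpha)$, to
\[\nu'=\prod_{[a:b]}\bigl([a]t_1+_\Gamma[b]t_2\bigr)^{1/p^m}.\]
There are at most $2p^m$ factors. Each is a unit times $(t^{\rho'}-w\ell_\alpha)^{1/p^m}$, for some $\rho'\leq\rho$ and $w\in A$. Invert them by geometric series in $\hat A[1/t]/(\ell_\alpha)$. The leading terms contribute a pole of order at most $2\rho$. The remaining terms contribute at most $\rho$ more, since only exponents of $\ell_\alpha$ less than $1$ survive. Thus $t^{3\rho}\in(\nu',\ell_\alpha)$, and hence $t^{3\rho}\in(\nu,\ell_\alpha)$.
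\end{proof}

\begin{Thm}\label{notfixed}
If $G$ is standard and $d(G)<n^2-1$, then no open subgroup fixes $N^G$ pointwise.
\end{Thm}

\begin{proof}
Let $V\subset U$ be open. Take $W$ as in Lemma \ref{subspace}; it is stable under conjugation by $G$. Put $W_0=W\cap\OD$, and choose $\alpha_0\in W_0$ outside $\Z_p+p\OD$. The $V$-conjugates of $\alpha_0$ span a space of dimension at least $n^2-1$, so there is a $g_0\in V$ with $g_0\alpha_0g_0^{-1}\notin W$.

Let $\Pi$ be a uniformizer of $\OD$, and let $p^{e(j)}$ be the order of the image of $W_0$ in $\OD/\Pi^j$. The function $e(j)-j\dim W/n$ has period $n$. For a large integer $s$, choose $l$, with $2ns-n<l\leq2ns$, at which this function is minimal. Since $\dim W\leq n-1$,
\begin{equation}\label{sparse}\zig
e(l)-e(l-i)\leq i-\lceil i/n\rceil\qquad(0\leq i\leq l).
\end{equation}
Put
\[\alpha=p^s\alpha_0,\qquad P=(p-2)p^{l-1},\qquad\xi=\frac1{t^P\ell_\alpha}.\]
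We will sum the translates of $\xi$ under $\mathbf G=G\times\GL_2(\Z_p)$.

We begin by describing the orbit of $L_\alpha$. Let $\tau=(g,(a_{ij}))\in\mathbf G$. If $a_{11}$ is a unit, then $\tau L_\alpha=L_\beta$, where
\begin{equation}\label{orbit}\zig
\beta\equiv\frac{a_{21}}{a_{11}}+\frac{\det(a_{ij})}{a_{11}^2}\,g\alpha g^{-1}\pmod{p^{2s}}.
\end{equation}
Thus $\beta$ is congruent to an element of $W_0$ modulo $\Pi^l$. If $a_{11}$ is not a unit, the same holds with $t_1$ and $t_2$ interchanged, and $\tau L_\alpha$ is transverse to $L_\alpha$. Let $\mathbf G_l$ be the stabilizer of the point $[1:\alpha]$ of $\mathbb P^1(\OD/\Pi^l)$. Its index is at most $2p^{e(l)}$, which is $o(p^l)$ as $s\to\infty$. For $\tau\in\mathbf G_l$, formula (\ref{orbit}) and the choice of $\alpha_0$ show that $a_{11}$ and $a_{22}$ have the same residue $\zeta\in\F_p^\times$.

Next, we show that $\xi$ defines a class fixed by $\mathbf G_l$. If $z$ is a product of equations $\ell_\beta$ and $\mathfrak c\subset\hat A$ is a principal ideal, then $\mathfrak c[1/tz]/\mathfrak c[1/t]$ is the module of polar parts along $z=0$ on the punctured spectrum. It maps naturally to $H^2_\fm(\mathfrak c)$, and this map kills $\mathfrak c[1/z]$. Choose $\eta$ as in Lemma \ref{away}, with $\rho=q^{s+1}$. Since $y$ is invertible on the punctured line $L_\alpha$ and on its translates, the polar parts along these lines are the same for $\mathfrak c=y^{2\eta}\hat A$ and for $\mathfrak c=\hat A$. So $\xi$ defines a class $[\xi]\in H^2_\fm(y^{2\eta}\hat A)$.

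Let $\tau\in\mathbf G_l$, and write $\tau^{-1}L_\alpha=L_\beta$. On $L_\beta$, we have $\tau^*t=\gamma(t)$, and on $\Gamma\times\Gamma$, we have $\tau^*\ell_\alpha=\gamma'(\ell_\beta)$. Here $\gamma,\gamma'\in\OD$ are both congruent to $\zeta$ modulo $p$, so that $\gamma(t)\equiv\gamma'(t)\equiv\zeta t$ modulo $t^q$. In particular,
\[\gamma(t)^{-P}\in(\zeta t)^{-P}+t^{p^{l-1}}\F\lbr t\rbr.\]
Also, $\zeta^{P+1}=1$, and $t^{p^l}$ divides $\ell_\alpha-\ell_\beta$. Therefore, as polar parts,
\[\tau^*\xi-\xi\in t^{p^{l-1}}(\ell_\alpha\ell_\beta)^{-1}A.\]
Lemma \ref{away} and its image under $\tau$ give $t^{6\rho}\in(y^{2\eta},\ell_\alpha\ell_\beta)$. For large $s$, we have $p^{l-1}\geq6\rho$. Hence $\tau$ fixes $[\xi]$.

The sum of the classes $\tau[\xi]$, over representatives of $\mathbf G/\mathbf G_l$, is fixed by $\mathbf G$. Let $\Phi$ be its image in $H^2_\fm(\hat A)$. By Lemma \ref{infinite}(ii), it suffices to prove that $\Phi\neq g_0^{-1}\Phi$ for large $s$.

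Each term of $\Phi$ or of $g_0^{-1}\Phi$ is killed by the equation of its line. Let $z$ be the product of all these equations, omitting only the one for the term $\xi$ of $\Phi$. Then
\[z\cdot(\Phi-g_0^{-1}\Phi)=\Bigl[\frac{z}{t^P\ell_\alpha}\Bigr].\]
This class is nonzero if the restriction of $z$ to $L_\alpha$ vanishes to order less than $P$. We estimate that order.

The lines with $a_{11}$ not a unit contribute $o(p^l)$ in all. For any $\alpha'\in\OD$ and $i\geq1$, (\ref{sparse}) shows that the classes $\beta\in W_0$ modulo $\Pi^l$ with $\ord(\alpha'-\beta)=l-i$ contribute at most $p^{l-\lceil i/n\rceil}$ to the order of vanishing on $L_{\alpha'}$. Taking $\alpha'=\alpha$, the remaining lines of $\Phi$ contribute at most
\[p^l\sum_{i\geq1}p^{-\lceil i/n\rceil}=\frac{n}{p-1}\,p^l.\]
For the remaining lines of $g_0^{-1}\Phi$, take $\alpha'=g_0\alpha g_0^{-1}$. Since $g_0\alpha_0g_0^{-1}\notin W$, there is a constant $C$ such that $\ord(\alpha'-\beta)\leq ns+C$ for all $\beta\in W$. So only the values $i\geq l-ns-C$ occur, and these lines contribute $o(p^l)$.

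The total is at most $(n/(p-1)+o(1))\,p^l$. Since $p\geq n+3$, we have $n/(p-1)<(p-2)/p$. So the total is less than $P$ when $s$ is large.
\end{proof}

\end{document}
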